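# Contractible boundaries of convex sets: a short proof without equivariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bregman and Incerti-Medici proved that a boundary component of the $\epsilon$-neighbourhood of a cocompact convex set in a CAT(0) space is contractible if a suitable exterior set has $\lambda$-barycenters. We give a short proof from three elementary lemmas. It yields a stronger statement, which involves no group or compactness and uses barycenters only above a fixed scale. We also prove their companion theorem at infinity for invariant metrics, and show that it fails for visual metrics.

## 1. Statements

Throughout, $X$ is a CAT(0) space, $C\subset X$ is a nonempty complete convex set, and $\bar x$ is the point of $C$ nearest to $x$. We write $N_t(A)$ for the closed $t$-neighbourhood of $A$, and $C_t=N_t(C)$. Fix $\epsilon>0$ and a connected component $\Sigma$ of $\partial C_\epsilon$. For $x\in\Sigma$ and $y\ne x$, put $\angle_x(y,C)=\angle_x(y,\bar x)$.

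**Definition** [BI]. Let $Z$ be a metric space and $\lambda\in[\frac12,1)$. Let $P,Q\subset Z$ be finite, with $P\neq\emptyset$. A *$\lambda$-barycenter of $P$ relative to $Q$* is a point $b\in Z$ with
$$d(b,p)\le\lambda\operatorname{diam}P\quad(p\in P),\qquad d(b,q)\le\operatorname{diam}(P\cup\{q\})\quad(q\in Q).$$
The space $Z$ *has $\lambda$-barycenters up to diameter $\Delta$* if such a point exists whenever $\operatorname{diam}P\le\Delta$ and $\operatorname{diam}(P\cup Q)\le2\Delta$.

If this is required only when $\operatorname{diam}P>\eta$, we say that $Z$ has $\lambda$-barycenters *between $\eta$ and $\Delta$*.

### The known result

The following is the main theorem of Bregman and Incerti-Medici [BI, Theorem 3.32], with its hypothesis "$C_\epsilon$ has $\lambda$-barycenters up to $H$" written out. All references to [BI] are to the arXiv version.

**Theorem A.** *Let a group $H$ act properly by isometries on $X$, preserving $C$ and $\Sigma$. Suppose we are given*

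- *constants $\lambda\in[\frac12,1)$, $\alpha>\frac\pi2$ and $\delta,\delta'>0$;*
- *compact sets $K,K_{out}\subset X$ with $HK=C_\epsilon$, and a set $Z$ with $HK_{out}\subset Z\subset X\setminus C_{\epsilon+\delta'}$;*
- *a finite cover $\mathcal U$ of $K$ by open sets of diameter at most $\delta$;*
- *an equivariant map $\iota:H\mathcal U\to Z$ with $\iota(\mathcal U)\subset K_{out}$.*

*Assume the following.*

**(A1)** *If $hK\cap K=\emptyset$, then $d(hK,K)>2\delta$.*

**(A2)** *$Z$ has $\lambda$-barycenters up to diameter*
$$\operatorname{diam}_K(K_{out}):=\sup\{\operatorname{diam}(K_{out}\cup hK_{out}) : hK\cap K\ne\emptyset\}.$$

**(A3)** *If $U,U'\in H\mathcal U$ meet each other and both meet $\Sigma$, then $d(\iota U,\iota U')\le\delta'$.*

**(A4)** *Each $U\in\mathcal U$ that meets $\Sigma$ contains a point $q\in\Sigma$ with $\angle_q(\iota U,C)\ge\alpha$.*

**(A5)** *If $q_1,q_2\in\Sigma\cap N_\delta(K)$ and $y_1,y_2\in N_{\delta'}(K_{out})$ satisfy $d(q_1,q_2)\le\delta$ and $d(y_1,y_2)\le\delta'$, then*
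$$|\angle_{q_1}(y_1,C)-\angle_{q_2}(y_2,C)|\le\tfrac\alpha2-\tfrac\pi4.$$

*Then $\Sigma$ is contractible.*

These conditions come from Definitions 3.12, 3.15, 3.17 and 3.31 of [BI]. We have omitted their requirements that the action be free, that $Z$ be invariant, and that $Z$ lie in a specified component of the exterior. Their condition $N_{\delta'}(K_{out})\cap C_\epsilon=\emptyset$ follows from those listed.

Taking $C$ complete rather than closed costs nothing. By (A1) and properness of the action, each $2\delta$-ball of $C_\epsilon$ lies in finitely many translates of $K$, so $C_\epsilon$ and its closed subsets are complete.

The only earlier proof I know is that of [BI]. It maps $C_\epsilon$ equivariantly to a nerve, subdivides the nerve equivariantly, and bounds the accumulated displacement of the new vertices. It then extends the vertex map skeleton by skeleton and orbit by orbit. Finally it shows that the points where certain geodesics leave $C_\epsilon$ define a continuous retraction onto $\Sigma$.

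### What is new

Our proof uses one auxiliary notion.

**Definition.** A *labelling* of a metric space $M$ in a metric space $Z$ is an open cover $(U_i)_{i\in I}$ of $M$ together with points $z_i\in Z$. The cover must be *star-finite*: each $U_i$ meets $U_j$ for only finitely many $j$. We denote the labelling by $L$, and write
$$L(x)=\{z_i : x\in U_i\}.$$

**Theorem B.** *Let $\eta>0$, and let $Z\subset X\setminus C_{\epsilon+\eta}$ have $\lambda$-barycenters between $\eta$ and $\Delta<\infty$. Suppose that $C_\epsilon$ has a labelling $L$ in $Z$ such that*

1. *$\operatorname{diam}L(x)\le\Delta$ for all $x\in C_\epsilon$;*
2. *$\operatorname{diam}L(x)\le\eta$ for all $x\in\Sigma$;*
3. *$\angle_x(y,C)>\frac\pi2$ for all $x\in\Sigma$ and all $y$ in the convex hull $\operatorname{conv}L(x)$.*

*Then $\Sigma$ is contractible.*

Theorem A is a special case. Three changes make the proof short.

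- **Nothing is constructed equivariantly.** The group serves only to verify the hypotheses of Theorem B. This removes the $H$-fine covers, adjacencies and equivariant partitions of unity of [BI]. The extension over skeleta becomes a single explicit average.
- **No barycenter is taken of a set that is already small.** Hence no new label ever appears over $\Sigma$, and there is no displacement to estimate. This also removes a loss of constants: [BI, Lemma 3.24] needs $(1-\lambda)\delta'$ in (A3), whereas the theorem assumes only $\delta'$.
- **No retraction of $C_\epsilon$ is built.** We contract $\Sigma$ in the exterior and project the contraction back.

The idea of labelling a barycentric subdivision by relative barycenters, and the use of obtuse angles, are due to [BI]. We encode the subdivision by a classical formula for refining covers, found in [MS, Lemma 5.9]. The averaging in Lemma 2 is a variant of the inductive mean in [S]. No result of [BI] is used in the proofs of Theorems A and B.

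### Standard facts

We use the following facts about CAT(0) spaces [BH, Chapters II.1 and II.2].

**(F1)** Geodesics are unique and depend continuously on their endpoints. Balls and the sets $C_t$ are convex, hence contractible.

**(F2)** $d(y,z)^2\ge d(x,y)^2+d(x,z)^2-2\,d(x,y)\,d(x,z)\cos\angle_x(y,z)$.

**(F3)** The map $x\mapsto\bar x$ is continuous, and $d(x,c)^2\ge d(x,\bar x)^2+d(\bar x,c)^2$ for $c\in C$.

**(F4)** $d(a,c)^2+d(b,e)^2\le d(a,b)^2+d(b,c)^2+d(c,e)^2+d(e,a)^2$.

To obtain (F4), let $m$ be the midpoint of $[b,e]$. Add the CAT(0) inequalities $2d(u,m)^2\le d(u,b)^2+d(u,e)^2-\frac12d(b,e)^2$ for $u=a,c$, and use $d(a,c)^2\le2d(a,m)^2+2d(c,m)^2$.

## 2. Three lemmas

For an open cover $(U_i)$ of $M$, put $w_i(x)=\min\{1,d(x,M\setminus U_i)\}$, where $d(x,\emptyset)=\infty$. This function is continuous, and it is positive exactly on $U_i$.

**Lemma 1 (shrinking).** *Let the metric space $Z$ have $\lambda$-barycenters between $\eta>0$ and $\Delta<\infty$. Let $L$ be a labelling of $M$ in $Z$ with $\operatorname{diam}L(x)\le\Delta$ for all $x$. Then there is a labelling $L^*$ with $\operatorname{diam}L^*(x)\le\eta$ for all $x$, and with $L^*(x)\subset L(x)$ whenever $\operatorname{diam}L(x)\le\eta$.*

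*Proof.* Suppose that every $L(x)$ has diameter at most $r$, where $\eta<r\le\Delta$. We improve this bound to $r'=\max\{\lambda r,\eta\}$, adding no labels at points where $\operatorname{diam}L(x)\le\eta$. Finitely many repetitions then prove the lemma.

Let $\mathcal S$ consist of the nonempty sets $S\subset I$ for which $U_S=\bigcap_{i\in S}U_i$ is nonempty. Since $(U_i)$ is star-finite, each such $S$ is finite and $(U_S)_{S\in\mathcal S}$ is star-finite.

*New labels.* We choose points $z_S\in Z$ so that

- (a) $d(z_S,z_T)\le r$ whenever $U_S\cap U_T\ne\emptyset$;
- (b) $d(z_S,z_T)\le r'$ whenever $T\subset S$.

Well-order $\mathcal S$ so that sets of smaller cardinality come first, and choose the points one at a time. The choices $z_{\{i\}}=z_i$ satisfy (a) and (b). On reaching $S$ with $|S|\ge2$, consider the finite sets
$$P=\{z_T:\emptyset\ne T\subsetneq S\}\ \subset\ Q=\{z_T: T\text{ precedes }S,\ U_T\cap U_S\ne\emptyset\}.$$
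Since $U_T\supset U_S$ for $T\subset S$, property (a) for the earlier choices gives $d(p,q)\le r$ for all $p\in P$ and $q\in Q$. Thus $\operatorname{diam}(P\cup\{q\})\le r$ for each $q\in Q$, and $\operatorname{diam}(P\cup Q)\le2r$.

If $\operatorname{diam}P\le\eta$, let $z_S$ be any point of $P$. Otherwise let $z_S$ be a $\lambda$-barycenter of $P$ relative to $Q$. In both cases $z_S$ is within $r$ of every point of $Q$ and within $r'$ of every point of $P$. So (a) and (b) persist.

If $\operatorname{diam}L(x)\le\eta$ and $x\in U_S$, then $z_S\in L(x)$. Indeed, by induction on $|S|$ we have $P\subset L(x)$, so $z_S$ was chosen in $P$.

*New cover.* Put
$$V_S=\{x\in U_S : w_i(x)>w_j(x)\text{ for all }i\in S,\ j\notin S\}.$$
This set is open, because all but finitely many $w_j$ vanish on $U_S$. Every $x$ lies in $V_S$ for $S=\{i:x\in U_i\}$. So $(V_S)$ is a star-finite open cover.

If $x\in V_S\cap V_T$, then one of $S,T$ contains the other. Otherwise $i\in S\setminus T$ and $j\in T\setminus S$ would give $w_i(x)>w_j(x)>w_i(x)$. By (b), the labelling $(V_S,z_S)$ has the bound $r'$. Since $V_S\subset U_S$, it adds no labels where $\operatorname{diam}L(x)\le\eta$. ∎

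**Lemma 2 (averaging).** *For every labelling $L$ of $M$ in $X$, there is a continuous map $f:M\to X$ with $f(x)\in\operatorname{conv}L(x)$ for all $x$.*

*Proof.* Order $I$ totally, fix $o\in X$, and put $t_i=w_i/\max_jw_j$. Given $x$, start at $o$. For each $i$ with $t_i(x)>0$, in order, move the fraction $t_i(x)$ of the way along the geodesic from the current point to $z_i$. Let $f(x)$ be the final point.

A move with $t_i(x)=0$ would do nothing. So on each $U_k$ we may use one fixed finite list of indices, and $f$ is continuous by (F1). Some $t_i(x)$ equals $1$. That move ends in $L(x)$, and all later moves are towards points of $L(x)$. ∎

**Lemma 3 (projecting).** *Suppose that $f:C_\epsilon\to X\setminus C_\epsilon$ is continuous and that $\angle_x(f(x),C)>\frac\pi2$ for all $x\in\Sigma$. Then $\Sigma$ is contractible.*

*Proof.* Let $x\in\Sigma$, so that $d(x,\bar x)=\epsilon$, and let $y\ne x$ lie on $[x,f(x)]$. By (F2) and (F3),
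$$d(y,\bar x)^2>d(x,y)^2+\epsilon^2,\qquad d(x,\bar y)^2\ge\epsilon^2+d(\bar x,\bar y)^2.$$
By (F4), the sum of the left sides is at most $d(x,y)^2+d(y,\bar y)^2+d(\bar y,\bar x)^2+\epsilon^2$. Hence $d(y,\bar y)>\epsilon$.

Thus $[x,f(x)]$ lies in $E=\Sigma\cup(X\setminus C_\epsilon)$, and the inclusion $\Sigma\to E$ is homotopic to $f|_\Sigma$. The latter is null-homotopic in $E$, since it extends over the contractible set $C_\epsilon$.

Send each $y\in E$ to the point of $[\bar y,y]$ at distance $\epsilon$ from $\bar y$. This is a continuous map $E\to\partial C_\epsilon$ that fixes $\Sigma$ pointwise. Composing with it gives a homotopy $\Sigma\times[0,1]\to\partial C_\epsilon$ from the inclusion to a constant. Its image is connected and contains the component $\Sigma$, so it equals $\Sigma$. ∎

The same proof applies if $\partial C_\epsilon$ is taken to mean the level set $\{x:d(x,C)=\epsilon\}$.

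## 3. Proofs of the theorems

**Proof of Theorem B.** Apply Lemma 1 to $L$, and then Lemma 2 to $L^*$. This gives a continuous map $f:C_\epsilon\to X$ with $f(x)\in\operatorname{conv}L^*(x)$. Balls are convex and $\operatorname{diam}L^*(x)\le\eta$, so $f(x)$ is within $\eta$ of a point of $Z$. Hence $f(x)\notin C_\epsilon$.

For $x\in\Sigma$, hypothesis 2 gives $L^*(x)\subset L(x)$, and hypothesis 3 then gives $\angle_x(f(x),C)>\frac\pi2$. Lemma 3 applies. ∎

**Proof of Theorem A.** We check the hypotheses of Theorem B with $\eta=\delta'$ and $\Delta=\operatorname{diam}_K(K_{out})$. Discard the members of $\mathcal U$ that miss $K$. For $(h,U)\in H\times\mathcal U$, give the set $hU\cap C_\epsilon$ the label $\iota(hU)\in hK_{out}$.

If $hU$ meets $h'U'$, then $d(hK,h'K)\le2\delta$, so $K$ meets $h^{-1}h'K$ by (A1). By properness, only finitely many $g\in H$ satisfy $gK\cap K\neq\emptyset$. So the cover is star-finite and $\Delta$ is finite. By the definition of $\Delta$, the two labels are at most $\Delta$ apart. This is hypothesis 1. Hypothesis 2 follows from (A3).

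For hypothesis 3, we may translate and assume that $x\in\Sigma\cap K$. Choose $U\in\mathcal U$ containing $x$, and take $q\in U$ as in (A4), so that $d(q,x)\le\delta$. The closed $\delta'$-ball about $\iota U\in K_{out}$ contains $L(x)$, and hence contains every $y\in\operatorname{conv}L(x)$. By (A5),
$$\angle_x(y,C)\ \ge\ \angle_q(\iota U,C)-\left(\tfrac\alpha2-\tfrac\pi4\right)\ \ge\ \tfrac\alpha2+\tfrac\pi4\ >\ \tfrac\pi2 .$$
∎

This completes the proof of the main theorem.

## 4. The companion statement at infinity

Let $X$ now be a Cartan–Hadamard manifold with curvature in $[-b^2,-1]$. Let $H$ act properly and freely by isometries, preserving $C$ and $\Sigma$, and let $K$ be compact with $HK=C_\epsilon$. The outward normal rays give the standard equivariant homeomorphism $\Phi$ from $\Sigma$ to a component $\Omega$ of $\partial_\infty X\setminus\partial_\infty C$. Put $K_{out}=\Phi(K\cap\Sigma)$. Theorem 4.8 of [BI] asserts:

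> $(*)$ If $\Omega$ has $\lambda$-barycenters up to diameter $\operatorname{diam}_K(K_{out})$, then $\Omega$ is contractible.

The statement does not name the metric on $\Omega$. The subdivision lemma behind it [BI, Lemma 3.29] requires $H$ to act by isometries. However, [BI, §4.2] works with a visual metric, which is generally not invariant. We settle both readings.

**Theorem C.** *Statement $(*)$ holds for every $H$-invariant metric inducing the topology of $\Omega$. It is false in general for visual metrics.*

*Proof for invariant metrics.* Use $\Phi$ to transfer the metric to a metric $\varrho$ on $\Sigma$, and put $\Delta=\operatorname{diam}_K(K_{out})$. For $x\in\Sigma$, let $\theta(x)$ be the point at distance $1$ beyond $x$ on the ray from $\bar x$ through $x$. The map $\theta$ is continuous and equivariant. Convexity of $d(\cdot,C)$ gives $d(\theta x,C)=\epsilon+1$.

Both $d$ and $\varrho$ are invariant, and $\Sigma$ is covered by the translates of the compact set $K\cap\Sigma$. So $\theta:(\Sigma,\varrho)\to X$ and the identity $(\Sigma,d)\to(\Sigma,\varrho)$ are uniformly continuous. Choose $\eta,\delta>0$ such that, on $\Sigma$,
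$$d(x,y)\le2\delta\ \Longrightarrow\ \varrho(x,y)\le\eta\ \Longrightarrow\ d(\theta x,\theta y)\le\tfrac12 .$$
By properness we may shrink $\delta$ so that (A1) holds.

Cover $K$ by finitely many open balls $B_i$ of radius at most $\delta$ with centres $x_i\in K$, chosen so that $B_i$ misses $\Sigma$ unless $x_i\in\Sigma$. Label $hB_i\cap C_\epsilon$ by $hx_i$ if $x_i\in\Sigma$, and by any point of $h(K\cap\Sigma)$ otherwise. As in the proof of Theorem A, this is a labelling $L$ in $(\Sigma,\varrho)$ with $\operatorname{diam}_\varrho L(x)\le\Delta$. For $x\in\Sigma$, every point of $L(x)$ is within $d$-distance $\delta$ of $x$, so $\operatorname{diam}_\varrho(L(x)\cup\{x\})\le\eta$.

Apply Lemma 1 in $(\Sigma,\varrho)$, replace each label $z$ of $L^*$ by $\theta z$, and apply Lemma 2. The resulting map $f$ takes values within $\frac12$ of $\theta(\Sigma)$, hence outside $C_\epsilon$. For $x\in\Sigma$ we have $d(f(x),\theta x)\le\frac12<d(x,\theta x)$, so $\angle_x(f(x),\theta x)<\frac\pi2$ by (F2). The directions from $x$ to $\theta x$ and to $\bar x$ are opposite, so $\angle_x(f(x),C)>\frac\pi2$. By Lemma 3, $\Sigma\cong\Omega$ is contractible.

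*Counterexample for a visual metric.* Let $X=\mathbb H^3$ in the ball model, with centre $o$. The visual metric at $o$ is $e^{-(\xi|\zeta)_o}=\frac12|\xi-\zeta|$. Statement $(*)$ is unchanged by rescaling the metric, so we use $|\xi-\zeta|$.

Let $C$ be a geodesic through $o$ with endpoints $\pm v$. Let $H$ be generated by the unit translation $g$ along $C$ towards $v$. Then $\Sigma=\partial C_\epsilon$, and $\Omega=S^2\setminus\{\pm v\}$ is not contractible.

Put $K_0=\{x\in C_\epsilon:\bar x\in[o,go]\}$, $A=\Phi(K_0\cap\Sigma)$ and $K=g^nK_0$. Only $h=1,g^{\pm1}$ satisfy $hK\cap K\ne\emptyset$. Since $g^n\to v$ uniformly on compact subsets of $\Omega$,
$$\operatorname{diam}_K(K_{out})\le\operatorname{diam}\,g^n(g^{-1}A\cup A\cup gA)\le\tfrac12$$
for large $n$. It remains to show that $\Omega$ has $\frac{19}{20}$-barycenters up to diameter $\frac12$.

Let $P,Q\subset\Omega$ be finite, with $D=\operatorname{diam}P\le\frac12$ and $\operatorname{diam}(P\cup Q)\le1$. If $D=0$, take the point of $P$. Otherwise choose $p_1,p_2\in P$ at distance $D$, and let
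$$m=\frac{p_1+p_2}{2\sqrt{1-D^2/4}}\in S^2 .$$
For $q\in P\cup Q$, put $s=\max_i|q-p_i|\le1$. Then $\langle m,q\rangle\ge(1-s^2/2)(1+D^2/8)$, so
$$|m-q|^2\le s^2-(2-s^2)\frac{D^2}8\le s^2-\frac{D^2}8 .$$
For $q\in P$ this gives $|m-q|\le\sqrt{7/8}\,D<\frac{19}{20}D$. For $q\in Q$ it gives $|m-q|<\operatorname{diam}(P\cup\{q\})$. These finitely many inequalities are strict, and $\Omega$ is dense in $S^2$. So any point of $\Omega$ close enough to $m$ is the required barycenter. ∎

In this example the limit set does not separate the sphere. It therefore says nothing against the corollary on codimension one subgroups in [BI].
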